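\documentclass[a4paper,10pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\alp}{\boldsymbol{\alpha}}
\newcommand{\gH}{\mathfrak{H}}
\newcommand{\gS}{\mathfrak{S}}
\newcommand{\gN}{\mathfrak{N}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\Er}{\mathcal{E}_{\rm r}^\nu}
\newcommand{\Eq}{E_{\rm r}^\nu}
\newcommand{\dg}{{\rm d}}
\newcommand{\od}{{\rm od}}
\newcommand{\norm}[1]{\left\|#1\right\|}
\newcommand{\pscal}[1]{\langle #1\rangle}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\re}{Re}

\newtheorem{thm}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{prop}[lemma]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\begin{document}

\title{A Short Proof of Existence and Charge Renormalization\\ for Atoms in the Reduced Bogoliubov-Dirac-Fock Model}
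\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short and self-contained proof of the theorem of Gravejat, Lewin and S\'er\'e on the reduced Bogoliubov-Dirac-Fock energy. It states that the charges for which a ground state exists form an interval containing the nuclear charge, that the density of a ground state is integrable, and that its integral is given by the charge renormalization formula.

Existence is obtained by the direct method, applied to a penalized energy. Integrability comes from one iteration of the equation which expresses that a ground state commutes with its mean-field operator, combined with Wiener's lemma. Neither concentration-compactness nor a resolvent expansion is needed. The proof covers all positive coupling constants, treats sharp and smooth cut-offs together, and uses no derivative of the cut-off function.
\end{abstract}

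\section{Introduction}

This paper is concerned with the reduced Bogoliubov-Dirac-Fock (rBDF) model, a mean-field theory in which the electrons of an atom and those of the Dirac sea form a single system. The BDF theory originates in the work of Chaix and Iracane \cite{CI}, and was put on a rigorous footing by Hainzl, Lewin, S\'er\'e and Solovej \cite{HLS1,HLS2,HLS3,HLSo}. The word \emph{reduced} indicates that the exchange term has been dropped. Let us describe the problem informally first.

In the absence of any field, the sea fills the negative spectral subspace of the Dirac operator $D^0=-i\alp\cdot\nabla+\beta$ on $L^2(\R^3,\C^4)$. Let $P_-$ be the projector onto this subspace. Nuclei of density $\nu$ and total charge $Z$ deform the sea and bind electrons, so that the density matrix becomes $\gamma=P_-+Q$. A state of least energy among those of charge $q$ should then solve
\begin{equation}\label{scf_intro}
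\gamma=\chi_{(-\infty,\mu)}(D_Q)+\delta,\qquad D_Q=D+\alpha(\rho_Q-\nu)*|\cdot|^{-1}.
\end{equation}
Here $D$ is the Dirac operator with an ultraviolet cut-off $\Lambda$, $\alpha$ is the bare coupling constant, $\rho_Q$ is the density of $Q$, and $\delta$ lives at the Fermi level $\mu$.

Gravejat, Lewin and S\'er\'e \cite[Theorem 1]{GLS} proved that such a state exists exactly when $q$ lies in an interval $[q_m,q_M]$, which contains $Z$. They also showed that $\rho_Q$ is integrable, with
\begin{equation}\label{renorm_intro}
\int_{\R^3}\rho_Q-Z=\frac{q-Z}{1+\alpha B(0)},\qquad B(0)=\frac{2}{3\pi}\log\Lambda+O(1),
\end{equation}
where $B(k)$ is the linear response function of the vacuum. This is a nonperturbative form of \emph{charge renormalization}. It implies that $Q$ is not trace-class when $q\neq Z$. The result is used in \cite{GLS2} and reviewed in \cite{GHLS}. Sok \cite{Sok} extended \eqref{renorm_intro} to the model with exchange, under smallness assumptions.

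\medskip

The proof in \cite{GLS} has to overcome four difficulties, and we treat each of them differently.

The first is that charge may escape to infinity along a minimizing sequence. In \cite{GLS} this is handled by a dissociation criterion, for which the reader is referred to the concentration-compactness arguments of \cite{HLS3,CDL}. We add to the energy the distance of the charge to $q$. The sum is weakly lower semi-continuous, and convexity shows that its minimizers have charge $q$ when $q\in[q_m,q_M]$.

The second is the nonlinear response of the vacuum. In \cite{GLS}, the spectral projector in \eqref{scf_intro} is expanded to sixth order by Cauchy's formula, and the terms are estimated in weighted Schatten spaces. We only use the relation $[D_Q,\gamma]=0$. It gives an equation for the off-diagonal blocks of $Q$, which we insert once into itself. The diagonal blocks need no study, since they are trace-class for every state of finite energy.

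The third is to show that $(1+\alpha B)^{-1}$ is a Fourier multiplier of $L^1$. In \cite{GLS} this is done by estimating three derivatives of $B$, separately for each kind of cut-off. We write $B$ as a superposition of autocorrelations of $L^2$ functions and apply Wiener's lemma.

The fourth is to prove that $Z\in[q_m,q_M]$, for which \cite{GLS} uses the existence of infinitely many eigenvalues of $D_Q$ in the gap. We use instead an explicit trial state, the same one as in the existence proof.

\medskip

Several ingredients are borrowed. The functional setting comes from \cite{BBHS,HLS1,CDL,GLS}. From \cite{GLS} we keep the plan of isolating the linear response, removing the quadratic one by Furry's theorem \cite{Furry} and improving the potential from $L^6$ to $L^4$. The derivation of strict convexity from \eqref{renorm_intro} is also theirs. The direct method was used without charge constraint in \cite{HLS2,CDL}, and our penalization is a two-sided version of the relaxed constraint of Lieb and Simon \cite{LS}. Binding by an unscreened Coulomb tail is a classical idea \cite{LS,Solovej}. So are Lyapunov's argument and the semigroup solution of Sylvester's equation \cite{BR}; equations of this type are familiar in density matrix perturbation theory \cite{TDB}.

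The model is defined and the theorem is stated in Section \ref{sec_model}, where Remark \ref{rmk} records two points at which our statement differs from the printed one. Section \ref{sec_proofs} contains the proofs, and the function $B$ is studied in the Appendix. No result of the papers on the BDF model is used.

\section{Model and main result}\label{sec_model}

We write $\gS_r$ for the Schatten classes and $\norm{\cdot}_r$ for their norms. The Fourier transform is unitary, and all densities and potentials are real. With $P_+=1-P_-$, we set
$$Y^{\epsilon\epsilon'}=P_\epsilon YP_{\epsilon'},\qquad Y^\dg=Y^{++}+Y^{--},\qquad Y^\od=Y^{+-}+Y^{-+}.$$

\subsection{The ultraviolet cut-off}

Let $\Lambda>0$ and $E(p)=\sqrt{1+|p|^2}$. Everything below holds in both of the following cases.

\begin{description}
\item[Sharp cut-off.] The space $\gH$ consists of the $f\in L^2(\R^3,\C^4)$ with $\widehat f$ supported in $\{|p|\le\Lambda\}$, and $D$ is the restriction of $D^0$ to $\gH$. A function $W(x)$ acts by multiplication followed by projection onto $\gH$. We set $\omega(p)=E(p)$ for $|p|\le\Lambda$ and $\omega(p)=+\infty$ otherwise.

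\item[Smooth cut-off.] Here $\gH=L^2(\R^3,\C^4)$, and
$$D=(\alp\cdot p+\beta)\big(1+\zeta(|p|^2/\Lambda^2)\big),\qquad \omega(p)=E(p)\big(1+\zeta(|p|^2/\Lambda^2)\big),$$
where $\zeta:[0,\infty)\to[0,\infty)$ is a Borel function such that
\begin{equation}\label{hyp_zeta}
\zeta(x)\le Cx\ \text{ on }[0,1],\qquad \int_1^\infty\frac{dx}{x(1+\zeta(x))}<\infty.
\end{equation}
\end{description}

The cut-offs of \cite{GLS} satisfy \eqref{hyp_zeta}, because they are $C^3$, vanish at $0$, and are at least $\varepsilon x^{\varepsilon/2}$ for $x\geq1$. In both cases $|D|=\omega(-i\nabla)$ on $\gH$, $D=|D|(P_+-P_-)$, and
\begin{equation}\label{hyp_omega}
\omega\ge E,\qquad \int_{\R^3}\frac{dp}{\omega^3}\le\int_{\R^3}\frac{dp}{E^2\omega}<\infty .
\end{equation}

\subsection{The reduced BDF energy}

Let $\cQ$ be the space of bounded self-adjoint operators on $\gH$ for which
$$\norm{Q}_\cQ=\big\||D|^{1/2}Q\big\|_2+\big\||D|^{1/2}Q^\dg|D|^{1/2}\big\|_1<\infty.$$
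The charge and the kinetic energy of $Q\in\cQ$ are
$$N(Q)=\tr Q^\dg,\qquad T(Q)=\tr\big(|D|^{1/2}(Q^{++}-Q^{--})|D|^{1/2}\big).$$
We say that $Q_n\rightharpoonup Q$ if the two operators in the norm converge, respectively, weakly in $\gS_2$ and weakly-$*$ in $\gS_1$. Bounded sequences have convergent subsequences in this sense, and the convex set of states
$$\cK=\{Q\in\cQ\ |\ 0\le P_-+Q\le1\}$$
is closed. For $Q\in\cK$ and $\gamma=P_-+Q$, we have $Q^{++}\ge0\ge Q^{--}$ and
\begin{equation}\label{bach}
0\le\gamma-\gamma^2=Q^{++}-Q^{--}-Q^2.
\end{equation}
It follows that
\begin{equation}\label{coercive}
|N(Q)|\le T(Q),\qquad \norm{Q}_\cQ\le T(Q)^{1/2}+T(Q)\qquad\text{on }\cK.
\end{equation}

Densities belong to the Coulomb space $\cC$, the Hilbert space with scalar product
$$\pscal{f,g}_\cC=4\pi\int_{\R^3}|k|^{-2}\,\overline{\widehat f(k)}\,\widehat g(k)\,dk.$$
Its dual is $\cC'=\{W\in L^6\ |\ \nabla W\in L^2\}$. For $f\in\cC$, the potential $f*|\cdot|^{-1}\in\cC'$ represents the form $\pscal{f,\cdot}_\cC$. As in \cite{CDL,GLS}, the density of a state is defined by duality.

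\begin{prop}[The density of a state]\label{prop_rho}
For $Q\in\cQ$, the formula
\begin{equation}\label{def_rho}
\pscal{\rho_Q,W}=\tr\,(QW)^\dg=\tr(Q^\dg W^\dg)+\tr(Q^\od W^\od),\qquad W\in\cC',
\end{equation}
defines an element $\rho_Q$ of $\cC$. If $Q_n\rightharpoonup Q$, then $\rho_{Q_n}\rightharpoonup\rho_Q$ weakly in $\cC$. If $Q$ is trace-class, then $\rho_Q$ is its usual density, so that $\rho_Q\in L^1$ and $\int\rho_Q=\tr Q$.
\end{prop}

Given $\nu\in L^1\cap\cC$, the rBDF energy is
\begin{equation}\label{energy}
\boxed{\Er(Q)=T(Q)+\frac\alpha2\norm{\rho_Q-\nu}_\cC^2-\frac\alpha2\norm{\nu}_\cC^2.}
\end{equation}

\subsection{Ground states of given charge}

For $q\in\R$, let $\cQ(q)=\{Q\in\cK\ |\ N(Q)=q\}$ and
$$\boxed{\Eq(q)=\inf_{Q\in\cQ(q)}\Er(Q).}$$

\begin{thm}[Existence of ground states and charge renormalization \cite{GLS}]\label{main}
Consider either cut-off. Let $\alpha>0$, $\nu\in L^1(\R^3)\cap\cC$ and $Z=\int\nu$. There are $q_m\in[-\infty,\infty)$ and $q_M\in[q_m,\infty]$ with the following properties.

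\smallskip\noindent $(i)$ The function $\Eq$ is strictly convex on $[q_m,q_M]$, and on no larger interval. One has $\Eq(q)=\Eq(q_M)+q-q_M$ for $q>q_M$, and $\Eq(q)=\Eq(q_m)+q_m-q$ for $q<q_m$.

\smallskip\noindent $(ii)$ The function $\Eq$ has a unique minimizer $q_0$, and $q_0,Z\in[q_m,q_M]$.

\smallskip\noindent $(iii)$ For $q\notin[q_m,q_M]$, the infimum $\Eq(q)$ is not attained.

\smallskip\noindent $(iv)$ For every real $q\in[q_m,q_M]$, it is attained. All minimizers $Q$ have the same density, which is radial when $\nu$ is. Each of them solves
\begin{equation}\label{scf}
Q+P_-=\chi_{(-\infty,\mu)}(D_Q)+\delta,\qquad D_Q=D+\alpha(\rho_Q-\nu)*|\cdot|^{-1},
\end{equation}
with $\mu\in[-1,1]$ and $0\le\delta\le\chi_{\{\mu\}}(D_Q)$. If $|\mu|<1$, then $\delta$ has finite rank. If $\mu=1$, then $\delta$ is trace-class, and if $\mu=-1$, so is $\chi_{\{-1\}}(D_Q)-\delta$. Finally, $\rho_Q\in L^1(\R^3)$ and
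\begin{equation}\label{renorm}
\boxed{\int_{\R^3}\rho_Q-Z=\frac{q-Z}{1+\alpha B(0)}.}
\end{equation}
For the sharp cut-off, the constant is
\begin{equation}\label{B0_sharp}
B(0)=\frac1\pi\int_0^{\frac{\Lambda}{\sqrt{1+\Lambda^2}}}\frac{z^2-z^4/3}{1-z^2}\,dz=\frac{2}{3\pi}\log(2\Lambda)-\frac5{9\pi}+O(\Lambda^{-2}),
\end{equation}
and for the smooth one it is
\begin{equation}\label{B0_smooth}
B(0)=\frac1\pi\int_0^1\frac{(z^2-z^4/3)\,dz}{(1-z^2)\Big(1+\zeta\big(\frac{z^2}{\Lambda^2(1-z^2)}\big)\Big)}=\frac2{3\pi}\log\Lambda+O(1).
\end{equation}
\end{thm}

\begin{remark}\label{rmk}
Apart from the weaker assumption on $\zeta$, this differs from the statement printed in \cite{GLS} at two points.

First, $\alpha=0$ is allowed there. In that case $\Eq(q)=|q|$, $q_m=q_M=0$, and $Q=0$ is the only minimizer. All the assertions are then trivial, except $Z\in[q_m,q_M]$, which is false for $Z\ne0$.

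Second, at $\mu=-1$, a value which can only occur for $q=q_m$, the operator called trace-class in \cite{GLS} is $\delta$ itself. The argument given there treats $\mu=1$. Its charge conjugate is our statement, namely $Q+P_-=\chi_{(-\infty,-1]}(D_Q)-\delta'$ with $\delta'$ trace-class. Read literally, the printed sentence would say in addition that $\ker(D_Q+1)$ is finite-dimensional. This is proved neither in \cite{GLS} nor here.
\end{remark}

\section{Proofs}\label{sec_proofs}

Besides textbook facts, we use two classical results. One is the Kato-Seiler-Simon inequality \cite[Theorem 4.1]{Simon},
\begin{equation}\label{KSS}
\norm{f(-i\nabla)W(x)}_r\le C\norm{f}_{L^r}\norm{W}_{L^r},\qquad 2\le r<\infty.
\end{equation}
The other is Wiener's lemma \cite[Chapter 11]{Rudin}: if $m$ is the Fourier transform of a function in $L^1(\R^3)$ and $1+m$ vanishes nowhere, then $(1+m)^{-1}-1$ is also the Fourier transform of such a function.

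Pairs of momenta are always written $p=\ell+k/2$ and $p'=\ell-k/2$. The projectors $P_\pm$ have the symbols $\frac12\big(1\pm(\alp\cdot p+\beta)/E(p)\big)$, whence
$$\tr_{\C^4}P_\pm(p)P_\mp(p')=\theta(p,p'),\qquad \tr_{\C^4}P_\pm(p)P_\pm(p')=2-\theta(p,p'),$$
with
\begin{equation}\label{theta}
\theta(p,p')=1-\frac{1+p\cdot p'}{E(p)E(p')}=\frac12\left|\frac{(p,1)}{E(p)}-\frac{(p',1)}{E(p')}\right|^2\le\min\left(2,\frac{2|k|^2}{E(p)^2}\right).
\end{equation}
The last bound is the inequality $\big|a/|a|-b/|b|\big|\le2|a-b|/|a|$ in $\R^4$.

\subsection{Proof of Proposition \ref{prop_rho}}

All the Schatten estimates of the paper derive from the next lemma.

\begin{lemma}\label{lem_W}
For $t>0$, $2\le r<\infty$ and $W$ in the Schwartz class,
\begin{gather}
\big\||D|^{-1/2}W\big\|_6+\big\||D|^{-1/2}W^\od\big\|_2\le C\norm{\nabla W}_{L^2},\label{W1}\\
\big\|e^{-t|D|}W\big\|_r\le Ct^{-3/r}e^{-t/2}\norm{W}_{L^r},\label{W2}\\
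\big\|W^\od\big\|_6\le C\norm{\Delta W}_{L^2}.\label{W3}
\end{gather}
By density, \eqref{W1} extends to $W\in\cC'$ and \eqref{W2} to $W\in L^r$.
\end{lemma}

\begin{proof}
The first term of \eqref{W1} is bounded by \eqref{KSS}, \eqref{hyp_omega} and Sobolev's inequality. For the second, the kernel of $W^\od$ in Fourier space is
\begin{equation}\label{kernel}
(2\pi)^{-3/2}\,\widehat W(k)\big(P_+(p)P_-(p')+P_-(p)P_+(p')\big),
\end{equation}
so \eqref{theta} gives
$$\big\||D|^{-1/2}W^\od\big\|_2^2\le C\iint|\widehat W(k)|^2\frac{\theta(p,p')}{\omega(p)}\,dp\,dk\le C\norm{\nabla W}_{L^2}^2\int\frac{dp}{E^2\omega}.$$
Estimate \eqref{W2} follows from \eqref{KSS} and $\omega\ge E\ge(1+|p|)/2$. It therefore holds for $D^0$ as well.

It is enough to prove \eqref{W3} on $L^2(\R^3,\C^4)$. There we have
$$|D^0|W^{+-}+W^{+-}|D^0|=[D^0,W]^{+-}=-i(\alp\cdot\nabla W)^{+-}.$$
Integrating the derivative of $e^{-t|D^0|}W^{+-}e^{-t|D^0|}$ yields
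$$W^{+-}=-i\int_0^\infty e^{-t|D^0|}(\alp\cdot\nabla W)^{+-}e^{-t|D^0|}\,dt.$$
By \eqref{W2} and Sobolev's inequality, $\norm{W^{+-}}_6\le C\norm{\nabla W}_{L^6}\le C\norm{\Delta W}_{L^2}$.
\end{proof}

The first term of \eqref{def_rho} pairs $|D|^{1/2}Q^\dg|D|^{1/2}\in\gS_1$ with the compact operator $|D|^{-1/2}W^\dg|D|^{-1/2}$. The second pairs $Q^\od|D|^{1/2}\in\gS_2$ with $|D|^{-1/2}W^\od\in\gS_2$. Both are real, as is seen for the second on the Fourier kernels. By \eqref{W1}, they are bounded by $C\norm{Q}_\cQ\norm{\nabla W}_{L^2}$ and are weakly continuous in $Q$. If $Q\in\gS_1$ and $W$ is a Schwartz function, their sum is $\tr(QW)$. This proves Proposition \ref{prop_rho}.\qed

\subsection{Proof of Theorem \ref{main}}

\subsubsection*{Step 1: Definition of $q_m$ and $q_M$, and existence of minimizers.}

Our only trial states are large, dilute clouds of slow electrons or positrons.

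\begin{lemma}\label{lem_trial}
There are constants $c,c'>0$ and, for large $R$, operators $G_R^\pm\in\cQ$ with $0\le G^\pm_R\le P_\pm$, having the same trace $M_R=cR^{6/5}$ and the same density $\rho_R$, such that
$$\tr\big((|D|-1)G_R^\pm\big)=O(1),\qquad \norm{\rho_R}_\cC^2=O(M_R^2/R)$$
as $R\to\infty$ and, for every $\sigma\in L^1\cap\cC$,
$$\pscal{\sigma,\rho_R}_\cC=\frac{M_R}R\Big(c'\int\sigma+o(1)\Big).$$
\end{lemma}

\begin{proof}
Let $\Pi$ be the projector onto the momenta $|p|\le\kappa:=R^{-3/5}$, and put
$$G_R^\pm=P_\pm\Pi\,e^{-|x|^2/R^2}\,\Pi P_\pm.$$
These operators are trace-class by \eqref{KSS}. From their Fourier kernels,
$$\widehat{\rho_R}(k)=CR^3e^{-R^2|k|^2/4}\int_{|p|,|p'|\le\kappa}\big(2-\theta(p,p')\big)\,d\ell.$$
Taking $k=0$ gives $M_R=cR^3\kappa^3=c\kappa^{-2}$. The first estimate follows, since $\omega-1\le C\kappa^2$ for $|p|\le\kappa$. Moreover,
$$\widehat{\rho_R}(k/R)=(2\pi)^{-3/2}M_R\,e^{-|k|^2/4}\,m_R(k),$$
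where $0\le m_R\le1$, and $m_R\to1$ pointwise because $\kappa\to0$ and $R\kappa\to\infty$. The other two estimates follow by rescaling $k$ and by dominated convergence.
\end{proof}

Use $qG_R^\pm/M_R\in\cQ(q)$ as a trial state, where $\pm$ is the sign of $q$, and let $R\to\infty$. Together with \eqref{coercive}, this gives
$$|q|-\frac\alpha2\norm{\nu}^2_\cC\le\Eq(q)\le|q|.$$
The function $\Eq$ is convex, because $\Er$ is convex and $N$ is linear. These bounds therefore force all its slopes to lie in $[-1,1]$, and they show that it has a minimizer $q_0$.

The convex function $\Eq(q)-q$ is thus nonincreasing, and it tends to $+\infty$ as $q\to-\infty$. Its minimizers form a half-line $[q_M,\infty)$, where we set $q_M=+\infty$ if there are none. Likewise, the minimizers of $\Eq(q)+q$ form a half-line $(-\infty,q_m]$, with $q_m=-\infty$ if there are none. The two formulas in $(i)$ hold by definition, and they imply $q_m\le q_0\le q_M$.

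Now fix a real $q\in[q_m,q_M]$, and consider on $\cK$ the penalized energy
$$\mathcal F(Q)=\Er(Q)+|q-N(Q)|=\max_\pm\big(\Er(Q)\mp N(Q)\pm q\big).$$
Since $\Eq$ is $1$-Lipschitz,
$$\inf_\cK\mathcal F=\inf_{q'\in\R}\big(\Eq(q')+|q-q'|\big)=\Eq(q).$$
With $A_\pm=\pm|D|^{1/2}Q^{\pm\pm}|D|^{1/2}\geq0$, we have
$$T(Q)\mp N(Q)=\tr\big((1\mp|D|^{-1})A_+\big)+\tr\big((1\pm|D|^{-1})A_-\big).$$
As $|D|\ge1$, this is weakly lower semi-continuous by Fatou's lemma. So is $\mathcal F$, by Proposition \ref{prop_rho}. It is also coercive by \eqref{coercive}, hence it has a minimizer $Q$. Setting $q'=N(Q)$, we get
$$\Eq(q)=\Er(Q)+|q-q'|\ge\Eq(q')+|q-q'|\ge\Eq(q),$$
so equality holds throughout. If $q'<q$, the convex nonincreasing function $\Eq(s)-s$ takes the same value at $q'$ and $q$. It is then constant on $[q',\infty)$, and $q_M\le q'<q$, a contradiction. In the same way, $q'>q$ would give $q<q_m$. Hence $q'=q$, and $Q$ is a minimizer for $\Eq(q)$.

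\subsubsection*{Step 2: The self-consistent equation.}

In this step and the next, $q$ is any real number for which $\Eq(q)$ is attained, and $Q$ is any minimizer. Let $\mu\in[-1,1]$ be any subgradient of $\Eq$ at $q$, and set
$$\gamma=P_-+Q,\qquad\sigma=\rho_Q-\nu,\qquad V=\alpha\,\sigma*|\cdot|^{-1}\in\cC',\qquad H=D+V-\mu.$$
By \eqref{W1}, $V$ is $D$-compact, so $H=D_Q-\mu$ is self-adjoint on the domain of $D$. The state $Q$ minimizes $\Er-\mu N$ on the whole convex set $\cK$. Differentiating along segments, we see that it also minimizes on $\cK$ the linear functional
\begin{equation}\label{def_L}
L(Y)=T(Y)-\mu N(Y)+\alpha\pscal{\sigma,\rho_Y}_\cC .
\end{equation}

Let $f$ be a unit vector in the domain of $D$, and put $J_t=1-t|f\rangle\langle f|$ for $0\le t\le1$. The operators $J_t\gamma J_t$ and $1-J_t(1-\gamma)J_t$ lie between $0$ and $1$. They differ from $\gamma$ by finite-rank elements of $\cQ$, because $\gamma f$ belongs to the domain of $|D|^{1/2}$. For $g$ in that domain,
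$$L\big(|f\rangle\langle g|+|g\rangle\langle f|\big)=2\re\pscal{g,Hf}.$$
The terms of first order in $t$ thus give
\begin{equation}\label{first_order}
\re\pscal{\gamma f,Hf}\le0\le\re\pscal{(1-\gamma)f,Hf}.
\end{equation}

For $f$ in the range of $\chi_{(0,\infty)}(H)$, apply this to $f_t=e^{-tH}f$ with $t>0$. The nonnegative function $\pscal{f_t,\gamma f_t}$ is nondecreasing by \eqref{first_order}, and it tends to $0$ as $t\to\infty$. It therefore vanishes, and $\gamma f=0$. The same argument with $e^{tH}$ and $1-\gamma$ gives $\gamma f=f$ on the range of $\chi_{(-\infty,0)}(H)$. Being self-adjoint, $\gamma$ then leaves $\gN=\ker H$ invariant. This proves \eqref{scf}, with $\delta=\gamma|_\gN$.

Since $V$ is $H$-compact, the operator $(D-\mu)|_\gN=-V|_\gN$ is compact. If $|\mu|<1$, then $D-\mu$ has a bounded inverse, so $\gN$ is finite-dimensional. If $\mu=\pm1$, it has a bounded inverse on the range of $P_\mp$, so $P_\mp|_\gN$ is compact. Consequently the operator
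$$A=\begin{cases}\delta=(P_-+Q)|_\gN&\text{if }\mu=1,\\ 1_\gN-\delta=(P_+-Q)|_\gN&\text{if }\mu=-1\end{cases}$$
is compact. By \eqref{bach}, $\gamma-\gamma^2$ is trace-class, hence so is its restriction $A-A^2$ to $\gN$. All but finitely many eigenvalues of $A$ lie in $[0,1/2]$, and we conclude that $A$ is trace-class.

\subsubsection*{Step 3: Integrability of the density and charge renormalization.}

For a bounded self-adjoint operator $Y$, define
$$S(Y)=\int_0^\infty e^{-t|D|}\big([V,Y]^{-+}-[V,Y]^{+-}\big)e^{-t|D|}\,dt.$$
In each term, $V$ stands next to a factor $e^{-t|D|}$. Since $V\in L^6$, the integral converges in norm by \eqref{W2}. The operator $S(Y)$ is self-adjoint and off-diagonal. For $r>3$ the right side of \eqref{W2} is integrable in $t$, so H\"older's inequality gives
\begin{equation}\label{gain}
\norm{S(Y)}_a\le C\norm{V}_{L^r}\norm{Y}_b,\qquad \frac1a=\frac1r+\frac1b\le1,\quad 3<r<\infty.
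\end{equation}
Also, $S$ maps $\cQ$ into itself. Indeed, for $Y\in\cQ$ the operator $VY=(V|D|^{-1/2})(|D|^{1/2}Y)$ and its adjoint are Hilbert-Schmidt, while $\||D|^{1/2}e^{-t|D|}\|\le Ct^{-1/2}e^{-t/2}$.

By Step 2, $\gamma$ commutes with $D+V$. For $f,g\in\gH$, let $f_t=e^{-t|D|}P_+f$ and $g_t=e^{-t|D|}P_-g$. Then, for $t>0$,
$$\frac d{dt}\pscal{f_t,\gamma g_t}=-\pscal{Df_t,\gamma g_t}+\pscal{f_t,\gamma Dg_t}=\pscal{Vf_t,\gamma g_t}-\pscal{f_t,\gamma Vg_t}.$$
Integration over $(0,\infty)$ gives $Q^{+-}=S(\gamma)^{+-}$. Adding the adjoint, we obtain
\begin{equation}\label{sylvester}
\boxed{Q=Q^\dg+Q_1+S(Q),\qquad Q_1:=S(P_-).}
\end{equation}
In particular $Q_1\in\cQ$. We insert \eqref{sylvester} once into itself:
\begin{equation}\label{decomp}
Q=Q_1+S(Q_1)+\Gamma+X,\qquad \Gamma=Q^\dg+S(Q^\dg),\quad X=S(S(Q)).
\end{equation}
All four terms belong to $\cQ$, and we examine their densities in turn.

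\medskip\noindent\emph{The linear term.} We have $Q_1=-\int_0^\infty e^{-t|D|}V^\od e^{-t|D|}dt$. Its Fourier kernel is that of $V^\od$ divided by $-(\omega(p)+\omega(p'))$. By \eqref{def_rho} and \eqref{kernel},
$$\pscal{\rho_{Q_1},W}=-\frac{2}{(2\pi)^3}\iint\widehat V(k)\,\overline{\widehat W(k)}\,\frac{\theta(p,p')}{\omega(p)+\omega(p')}\,d\ell\,dk.$$
Since $\widehat V=4\pi\alpha|k|^{-2}\widehat\sigma$, this says that $\widehat{\rho_{Q_1}}=-\alpha B\widehat\sigma$, where
\begin{equation}\label{def_B}
B(k)=\frac1{\pi^2|k|^2}\int_{\R^3}\frac{\theta(p,p')}{\omega(p)+\omega(p')}\,d\ell\ \ge0.
\end{equation}

\medskip\noindent\emph{The quadratic term.} Its density vanishes, by Furry's argument. In the standard representation, charge conjugation is the antiunitary map $U\psi=i\beta\alpha_2\overline\psi$. It preserves $\gH$, commutes with $|D|$ and with real potentials, and exchanges $P_+$ and $P_-$. Writing $Y^c=UYU^{-1}$, we therefore have
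$$\rho_{Y^c}=\rho_Y,\qquad S(Y)^c=-S(Y^c),\qquad Q_1^c=Q_1.$$
Thus $S(Q_1)^c=-S(Q_1)$, and $\rho_{S(Q_1)}=0$.

\medskip\noindent\emph{The term $\Gamma$.} As $Q^\dg\in\gS_1\subset\gS_{6/5}$, estimate \eqref{gain} with $r=6$ shows that $\Gamma$ is trace-class. Hence $\rho_\Gamma\in L^1$. Since $S(Q^\dg)$ is off-diagonal, $\int\rho_\Gamma=\tr Q^\dg=q$.

\medskip\noindent\emph{The remainder $X$.} So far, \eqref{decomp} has given
\begin{equation}\label{eq_sigma}
(1+\alpha B)\,\widehat\sigma=\widehat{\rho_\Gamma}-\widehat\nu+\widehat{\rho_X}.
\end{equation}
Starting from $Q\in\gS_2$ and applying \eqref{gain} twice with $r=6$, we find $X\in\gS_{6/5}$. By \eqref{W3}, for every Schwartz function $W$,
$$|\pscal{\rho_X,W}|=|\tr(XW^\od)|\le C\norm{X}_{6/5}\norm{\Delta W}_{L^2}.$$
This means that $|k|^{-2}\widehat{\rho_X}\in L^2$. Since $B\ge0$ and $\rho_\Gamma-\nu\in L^1$, equation \eqref{eq_sigma} yields
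$$|\widehat V|\le C|k|^{-2}+C|k|^{-2}|\widehat{\rho_X}|,$$
so $\widehat V$ is in $L^{4/3}$ on the unit ball. It is also in $L^{4/3}$ outside this ball, where it is the product of $|k|\widehat V\in L^2$ and $|k|^{-1}\in L^4$. The Hausdorff-Young inequality gives $V\in L^4$. We may now apply \eqref{gain} twice with $r=4$, and obtain $X\in\gS_1$. Thus $\rho_X\in L^1$, and $\int\rho_X=0$ because $X$ is off-diagonal.

\medskip

The right side of \eqref{eq_sigma} is therefore the Fourier transform of an $L^1$ function of integral $q-Z$. By Proposition \ref{prop_B} in the Appendix, $B$ is the Fourier transform of an $L^1$ function too. As $1+\alpha B\ge1$, Wiener's lemma shows that $\sigma\in L^1$, hence $\rho_Q\in L^1$. Both sides of \eqref{eq_sigma} are now continuous, and their values at $k=0$ give \eqref{renorm}.

\subsubsection*{Step 4: The nuclear charge lies in $[q_m,q_M]$.}

Suppose that $q_M<\infty$. Let $Q$ be a minimizer for $q=q_M$, where $\mu=1$ is a subgradient. Evaluating \eqref{def_L} at $G_R^+\in\cK$ and using Lemma \ref{lem_trial}, we find
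$$L(Q)\le L(G_R^+)=O(1)+\alpha cR^{1/5}\Big(c'\int\sigma+o(1)\Big).$$
Letting $R\to\infty$ forces $\int\sigma\ge0$, that is, $q_M\ge Z$ by \eqref{renorm}. If $q_m>-\infty$, we take $q=q_m$, $\mu=-1$ and the state $-G_R^-\in\cK$. The last term changes sign, and we obtain $q_m\le Z$.

\subsubsection*{Step 5: Strict convexity and its consequences.}

We conclude as in \cite{GLS}. If $Q$ and $Q'$ are minimizers with charges $q$ and $q'$, the trial state $(Q+Q')/2$ gives
\begin{equation}\label{midpoint}
\Eq\Big(\frac{q+q'}2\Big)\le\frac{\Eq(q)+\Eq(q')}2-\frac\alpha8\norm{\rho_Q-\rho_{Q'}}_\cC^2.
\end{equation}
For $q=q'$, this shows that the density is unique. Every rotation of $\R^3$ is implemented on spinors by a unitary operator which commutes with $D$ and rotates densities \cite{Thaller}. When $\nu$ is radial, these operators preserve the set of minimizers, so the common density is radial.

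For $q\ne q'$, formula \eqref{renorm} gives $\rho_Q\neq\rho_{Q'}$. By \eqref{midpoint}, $\Eq$ is then not affine between $q$ and $q'$. In view of Step 1, $\Eq$ is strictly convex on $[q_m,q_M]$, and $q_0$ is unique. On the other hand, $\Eq$ is affine on $[q_M,\infty)$ and on $(-\infty,q_m]$, and it is attained at $q_M$ and $q_m$ when these are finite. It is therefore attained at no point outside $[q_m,q_M]$, and it is strictly convex on no larger interval. The proof of Theorem \ref{main} is complete.\qed

\appendix

\section{Study of the response function $B$}

\begin{prop}[Integrability of the linear response]\label{prop_B}
The function $B$ in \eqref{def_B} is the Fourier transform of a function in $L^1(\R^3)$. Its value at the origin is given by \eqref{B0_sharp} or \eqref{B0_smooth}, according to the cut-off.
\end{prop}

\begin{proof}
We first cancel the factor $|k|^{-2}$. Write $E,\omega$ and $E',\omega'$ for the values at $p$ and $p'$, and let $\ell_\parallel$ and $\ell_\perp$ be the components of $\ell$ parallel and orthogonal to $k$. We have
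$$2EE'\theta=|k|^2-(E-E')^2,\qquad E-E'=\frac{2|k|\ell_\parallel}{E+E'},\qquad 4\ell_\parallel^2=|p+p'|^2-4|\ell_\perp|^2.$$
Since $(E+E')^2-|p+p'|^2=2(1+EE'-p\cdot p')$, it follows that
\begin{equation}\label{B_F}
\pi^2B(k)=\int_{\R^3}\big(1+EE'-p\cdot p'+2|\ell_\perp|^2\big)\,F(|p|^2,|p'|^2)\,d\ell,
\end{equation}
where
$$F(|p|^2,|p'|^2)=\frac1{EE'(E+E')^2(\omega+\omega')}.$$
At $k=0$ we define $B$ by \eqref{B_F}, taking $\ell_\perp$ relative to any fixed axis.

Next we remove $|\ell_\perp|^2$. In polar coordinates $d\ell=\pi\,d\ell_\parallel\,dv$ with $v=|\ell_\perp|^2$, and $|p|^2$, $|p'|^2$ are equal to $(\ell_\parallel\pm|k|/2)^2+v$. For $h\ge0$ one has $\int_0^\infty vh(v)\,dv=\int_0^\infty\!\int_0^\infty h(v+u)\,du\,dv$, and therefore
$$\int_{\R^3}|\ell_\perp|^2F(|p|^2,|p'|^2)\,d\ell=\int_0^\infty\!\!\int_{\R^3}F(|p|^2+u,|p'|^2+u)\,d\ell\,du.$$

Finally we separate the variables. For $s,t>0$, consider the radial function $g=E^{-1}e^{-sE-t\omega}$, and put $g_u(p)=g\big(\sqrt{|p|^2+u}\,\big)$. Then
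$$F(|p|^2+u,|p'|^2+u)=\int_0^\infty\!\!\int_0^\infty g_u(p)\,g_u(p')\,s\,ds\,dt.$$
For a real $f\in L^2$ with inverse Fourier transform $f^\vee$, Plancherel's formula reads
$$\int f(p)f(p')\,d\ell=\int|f^\vee(x)|^2e^{-ik\cdot x}dx.$$
Hence $\pi^2B(k)=\int b(x)e^{-ik\cdot x}dx$, with
$$b=\int_0^\infty\!\!\int_0^\infty\Big(|g^\vee|^2+|(Eg)^\vee|^2-\sum_{j=1}^3|(p_jg)^\vee|^2+2\int_0^\infty|g_u^\vee|^2du\Big)s\,ds\,dt.$$
To see that $b\in L^1$, and to justify the interchanges of integrals, replace the minus sign by a plus sign and integrate in $x$. By Tonelli's theorem and the same identities at $k=0$, the result is
$$\int_{\R^3}\frac{1+E^2+|\ell|^2+2|\ell_\perp|^2}{8E^4\omega}\,d\ell\le\frac12\int_{\R^3}\frac{d\ell}{E^2\omega}<\infty.$$

It remains to compute $B(0)$. The spherical average of $|\ell_\perp|^2$ is $2|\ell|^2/3$, so \eqref{B_F} gives
$$B(0)=\frac1{3\pi}\int_0^\infty\frac{r^2(3+2r^2)}{E(r)^4\,\omega(r)}\,dr.$$
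The substitution $z=r/E(r)$ produces the integrals in \eqref{B0_sharp} and \eqref{B0_smooth}. The integrand in \eqref{B0_sharp} has the primitive $\frac23\operatorname{artanh}z-\frac23z+\frac19z^3$. At the upper limit, $z=1+O(\Lambda^{-2})$ and $\operatorname{artanh}z=\log(2\Lambda)+O(\Lambda^{-2})$, which gives the expansion. Since $r^2(3+2r^2)E(r)^{-5}\le3/r$, the values of $B(0)$ for the two cut-offs differ by at most
$$\frac1\pi\int_0^1\frac{\zeta(y^2)}y\,dy+\frac1\pi\int_1^\infty\frac{dy}{y(1+\zeta(y^2))}.$$
This is independent of $\Lambda$, and finite by \eqref{hyp_zeta}.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BBHS} V. Bach, J.-M. Barbaroux, B. Helffer and H. Siedentop, \emph{On the stability of the relativistic electron-positron field}, Comm. Math. Phys. \textbf{201} (1999), 445--460.

\bibitem{BR} R. Bhatia and P. Rosenthal, \emph{How and why to solve the operator equation $AX-XB=Y$}, Bull. London Math. Soc. \textbf{29} (1997), 1--21.

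\bibitem{CDL} \'E. Canc\`es, A. Deleurence and M. Lewin, \emph{A new approach to the modeling of local defects in crystals: the reduced Hartree-Fock case}, Comm. Math. Phys. \textbf{281} (2008), 129--177.

\bibitem{CI} P. Chaix and D. Iracane, \emph{From quantum electrodynamics to mean-field theory. I. The Bogoliubov-Dirac-Fock formalism}, J. Phys. B \textbf{22} (1989), 3791--3814.

\bibitem{Furry} W. H. Furry, \emph{A symmetry theorem in the positron theory}, Phys. Rev. \textbf{51} (1937), 125--129.

\bibitem{GHLS} P. Gravejat, C. Hainzl, M. Lewin and \'E. S\'er\'e, \emph{Two Hartree-Fock models for the vacuum polarization}, arXiv:1209.6338.

\bibitem{GLS} P. Gravejat, M. Lewin and \'E. S\'er\'e, \emph{Ground state and charge renormalization in a nonlinear model of relativistic atoms}, Comm. Math. Phys. \textbf{286} (2009), 179--215. We refer to the version arXiv:0712.2911.

\bibitem{GLS2} P. Gravejat, M. Lewin and \'E. S\'er\'e, \emph{Renormalization and asymptotic expansion of Dirac's polarized vacuum}, Comm. Math. Phys. \textbf{306} (2011), 1--33.

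\bibitem{HLS1} C. Hainzl, M. Lewin and \'E. S\'er\'e, \emph{Existence of a stable polarized vacuum in the Bogoliubov-Dirac-Fock approximation}, Comm. Math. Phys. \textbf{257} (2005), 515--562.

\bibitem{HLS2} C. Hainzl, M. Lewin and \'E. S\'er\'e, \emph{Self-consistent solution for the polarized vacuum in a no-photon QED model}, J. Phys. A \textbf{38} (2005), 4483--4499.

\bibitem{HLS3} C. Hainzl, M. Lewin and \'E. S\'er\'e, \emph{Existence of atoms and molecules in the mean-field approximation of no-photon quantum electrodynamics}, Arch. Ration. Mech. Anal. \textbf{192} (2009), 453--499.

\bibitem{HLSo} C. Hainzl, M. Lewin and J. P. Solovej, \emph{The mean-field approximation in quantum electrodynamics: the no-photon case}, Comm. Pure Appl. Math. \textbf{60} (2007), 546--596.

\bibitem{LS} E. H. Lieb and B. Simon, \emph{The Hartree-Fock theory for Coulomb systems}, Comm. Math. Phys. \textbf{53} (1977), 185--194.

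\bibitem{Rudin} W. Rudin, \emph{Functional Analysis}, 2nd ed., McGraw-Hill, 1991.

\bibitem{Simon} B. Simon, \emph{Trace Ideals and Their Applications}, 2nd ed., American Mathematical Society, 2005.

\bibitem{Sok} J. Sok, \emph{Charge renormalisation in a mean-field approximation of QED}, arXiv:1311.6575.

\bibitem{Solovej} J. P. Solovej, \emph{Proof of the ionization conjecture in a reduced Hartree-Fock model}, Invent. Math. \textbf{104} (1991), 291--311.

\bibitem{Thaller} B. Thaller, \emph{The Dirac Equation}, Springer, 1992.

\bibitem{TDB} L. A. Truflandier, R. M. Dianzinga and D. R. Bowler, \emph{Notes on density matrix perturbation theory}, arXiv:2007.04739.

\end{thebibliography}

\end{document}
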